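# A converse to Soergel's finiteness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any set of reflections defines a monoidal category of Bott–Samelson bimodules. Soergel proved that for a finite Coxeter system this category has finitely many indecomposable objects up to shift. We prove the converse for all irreducible real and complex reflection groups of rank at least four, apart from $F_4$ and $G_{32}$. We also settle the finiteness question of Gobet and Thiel: the category generated by all reflections of a finite Coxeter group has finitely many indecomposables exactly when every component has type $A_1$, $A_2$ or $B_2$.

## 1. Introduction

Let $\mathfrak h$ be a finite-dimensional complex vector space, and let $R=\mathbb C[\mathfrak h]$, with linear forms in degree 2. A *reflection* is an element of $GL(\mathfrak h)$ of finite order whose fixed space is a hyperplane. For a word $\underline t=(t_1,\dots,t_k)$ in reflections, put
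$$B_{t}=R\otimes_{R^t}R,\qquad B_{\underline t}=B_{t_1}\otimes_R\cdots\otimes_RB_{t_k}.$$
For a set $\Sigma$ of reflections, let $\mathcal C(\Sigma)$ consist of the direct summands of finite sums of shifts of the $B_{\underline t}$, with $\underline t$ a word in $\Sigma$.

We say that $\Sigma$ has **finite type** if $\mathcal C(\Sigma)$ has finitely many indecomposables up to isomorphism and shift. Equivalently, its split Grothendieck ring has finite rank over $\mathbb Z[v^{\pm1}]$. For real reflections, Krull–Schmidt shows that the notion is the same over $\mathbb R$ and $\mathbb C$.

### Previous results

- Soergel [So] proved that the simple reflections of a finite Coxeter group have finite type. In this case morphism spaces are free over $R$, and Libedinsky [Li] constructed bases.
- Gobet and Thiel [GT1] proved that the three reflections of $A_2$ have finite type, with 20 indecomposables. They left finiteness open for all reflections of $B_2$, for all reflections of $A_3$, and for $\{(13),(23),(34)\}\subset S_4$. They also raised the case of the simple reflections together with the reflection in the highest root.
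- In [GT2] they proposed extending Soergel's construction to complex reflection groups and treated rank one. They noted that the problem of [GT1] is open even for dihedral groups. Demazure operators for $G(m,m,3)$ are studied in [EJY].
- Shchigolev [Sh] asked how much of Soergel's theory survives for arbitrary reflections. He proved that morphism spaces are reflexive, and found non-free examples in $S_n$ for $n\ge4$.

To my knowledge, no set of reflections generating a finite group had been shown to have infinite type.

### New results

**Theorem A.** *Let $\Sigma$ be a set of reflections generating an irreducible subgroup $W\subset GL(\mathfrak h)$, where $\dim\mathfrak h\ge4$. If $\dim\mathfrak h=4$, assume that $W$ is neither $F_4$ nor $G_{32}$. Then $\Sigma$ has finite type if and only if $(W,\Sigma)$ is a finite Coxeter system.*

In particular, for a non-real irreducible reflection group of rank at least five, no choice of generating reflections gives a Grothendieck ring of finite rank. For reflections of order greater than two, [GT2] replaces $B_t$ by the ring of functions on the union of the graphs of $1$ and $t$. Theorem A and its proof hold with either definition.

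**Theorem B.** *The set of all reflections of a finite real reflection group has finite type if and only if every irreducible component has type $A_1$, $A_2$ or $B_2$.*

The set $\{(13),(23),(34)\}$ has infinite type by Proposition 5.1. By that proposition and Theorem A, adjoining the highest-root reflection to the simple reflections gives infinite type in every irreducible Weyl group of rank at least three, except possibly $B_3=C_3$ and $F_4$.

The method also extends Shchigolev's non-freeness theorem. In the group $B_n$, let $\Sigma^{BD}_n$ consist of the adjacent transpositions, the sign change of $x_1$, and the reflection $x_1\leftrightarrow-x_2$.

**Theorem C.** *Let $W$ and $\Sigma$ be as in Theorem A, with $W$ finite and $\Sigma$ not conjugate to $\Sigma_n^{BD}$. The right $R$-modules $\operatorname{Hom}^\bullet(R_w,B_{\underline t})$ are free for all $w\in W$ and all words $\underline t$ in $\Sigma$ if and only if $(W,\Sigma)$ is a Coxeter system.*

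Here $R_w$ is the twisted regular bimodule. Theorem B shows that Theorem A fails in rank two. I do not classify arbitrary generating sets in ranks two and three, or in $F_4$ and $G_{32}$.

The central construction is in Section 5. It gives an invariant of bimodules with values in $\mathbb Z[v^{\pm1}]/(v+v^{-1})^2$, on which certain products of relative syzygy functors act with infinite order. Localization then carries these rank-three examples to higher rank.

## 2. Preliminaries and localization

We write tensor products by juxtaposition, and "summand" means direct summand. Finitely generated graded bimodules satisfy Krull–Schmidt, and cyclic ones are indecomposable.

Let $R_w$ be $R$ with $f$ acting on the left as $w^{-1}(f)$. For a reflection $t$ of order two,
$$R_wR_{w'}\cong R_{ww'},\qquad R_wB_t\cong B_{wtw^{-1}}R_w,\qquad R_tB_t\cong B_t\cong B_tR_t.\tag{2.1}$$

If $W=\langle\Sigma\rangle$ is finite, then
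$$\text{each reflecting hyperplane of $W$ is a $W$-translate of that of some $t\in\Sigma$.}\tag{2.2}$$
Otherwise, the product of the equations of the hyperplanes in its orbit would be fixed by $\Sigma$, but not by a reflection in that hyperplane.

**Lemma 2.1.** *Suppose that $\Sigma$ has finite type, and let $W=\langle\Sigma\rangle$.*

1. *$W$ is finite.*
2. *Let $F$ be an additive functor to a Krull–Schmidt category that commutes with shifts or forgets them. The objects $F(B_{\underline t}R_w)$, for $w\in W$, have finitely many indecomposable summands up to shift.*
3. *Any set of involutions in $\Sigma$ has finite type when regarded as acting on the span $\mathfrak h'$ of its roots.*

*Proof.* Every object is supported on a finite union of graphs of elements of $W$. Every $R_w$ is a quotient of some $B_{\underline t}$. This gives (1), and (2) follows. For (3), apply (2) to $-\otimes_R\mathbb C[\mathfrak h']$, which sends the relevant Bott–Samelson bimodules to those for $\mathfrak h'$. ∎

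Localization of ordinary Soergel bimodules to reflection subgroups appears in [Ha, Wi]. We need a version for arbitrary $\Sigma$.

Fix $p\in\mathfrak h$. Call $\alpha\in W$ **admissible at $p$** if $\alpha=t_k\cdots t_1$, where $t_i\in\Sigma$ does not fix $t_{i-1}\cdots t_1p$ for any $i$. The empty product is allowed. Define
$$\Sigma_p=\{\alpha^{-1}t\alpha:\ \alpha\text{ admissible at }p,\ t\in\Sigma\text{ an involution fixing }\alpha p\}.$$
This set lies in the stabilizer $W_p$. If $\alpha$ is admissible at $p$, then $\alpha^{-1}$ is admissible at $\alpha p$. Hence
$$\Sigma_{\alpha p}=\alpha\Sigma_p\alpha^{-1}.\tag{2.3}$$
Call a bimodule $M$ *local at $p$* if every $f\in R$ with $f(p)\neq0$ acts invertibly on the left.

**Lemma 2.2.**

1. *For each word $\underline r$ in $\Sigma_p$ there is a word $\underline t$ in $\Sigma$ such that $B_{\underline r}M$ is a summand of $B_{\underline t}M$ whenever $M$ is local at $p$.*
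2. *If $\Sigma$ has finite type, so does $\Sigma_p$.*

*Proof.* (1) If $M$ is local at $p$, then $R_wM$ is local at $wp$. If an involution $r$ fixes $p$, then $B_rM$ is local at $p$, since $f\cdot r(f)$ is $r$-invariant.

Suppose that $t\in\Sigma$ moves $p$. An equation $\ell$ of its hyperplane acts invertibly on $M$. We have
$$B_t=R[Y]\Big/\prod_j\big(Y-t^{-j}(\ell)\big),$$
where $Y$ is the left action of $\ell$. By the Chinese remainder theorem, $R_tM$ is a summand of $B_tM$. This also holds if only the factors $j=0,1$ are kept, as in [GT2].

Consequently $B_{\alpha^{-1}t\alpha}M\cong R_{\alpha^{-1}}B_tR_\alpha M$ is a summand of some $B_{\underline t}M$. Now induct on the length of $\underline r$.

(2) Let $\rho$ be the sum of the right ranks of the indecomposables of $\mathcal C(\Sigma)$, taken up to shift. Put $M=R/\mathfrak m_p^j$. Since this ring is local, the ungraded bimodules $B_{\underline t}M$ have at most $\rho$ isomorphism classes of indecomposable summands altogether. By (1), the same holds for the $B_{\underline r}M$. Translation by $p$ commutes with $\Sigma_p$, so it also holds for the $B_{\underline r}/B_{\underline r}\mathfrak m_0^j$.

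Suppose that $N_0,\dots,N_\rho\in\mathcal C(\Sigma_p)$ are indecomposable and distinct up to shift. Normalize their lowest degrees to be zero, and put $\bar N_i=N_i/N_i\mathfrak m_0^j$. The $N_i$ are finitely presented. Thus, for large $j$, degree-zero maps $N_i\to N_k$ correspond bijectively to degree-zero maps $\bar N_i\to\bar N_k$.

So the $\bar N_i$ are indecomposable and distinct up to shift. Finite-dimensional graded modules with these properties remain indecomposable and pairwise non-isomorphic when the grading is forgotten [GG, Theorems 3.2 and 4.1]. This contradicts the bound $\rho$. ∎

## 3. Rank two

**Proposition 3.1.** *For $m\ge5$, the set of all reflections of $I_2(m)$ has infinite type.*

*Proof.* Let $q=x_1^2+x_2^2$. Choose angles $\theta_0=0,\theta_1,\dots$ whose successive differences alternate between $\pi/m$ and $2\pi/m$. Let $t_j$ be the reflection in the line at angle $\theta_j$, and put $z_j=x_1\cos\theta_j+x_2\sin\theta_j$. Then $R^{t_j}=\mathbb C[q,z_j]$.

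For $\kappa=\cos(\theta_{j+1}-\theta_j)$ we have
$$z_j^2-2\kappa z_jz_{j+1}+z_{j+1}^2=(1-\kappa^2)q.$$
Define a $\mathbb C[z]$-bimodule
$$X_\kappa=\mathbb C[x,y]/(x^2-2\kappa xy+y^2),$$
with $z$ acting as $x$ on the left and $y$ on the right. Put $c=\cos(\pi/m)$ and $c'=\cos(2\pi/m)$.

Reduce $B_{t_1}\cdots B_{t_{2n-1}}$ modulo $q$, and restrict to $\mathbb C[z_0]$ on the left and $\mathbb C[z_{2n}]$ on the right. The result is $(X_cX_{c'})^n$. There are only finitely many possibilities for $z_{2n}$.

Let $\mathbb D=\mathbb C[\varepsilon]/(\varepsilon^2)$. Let $D_\lambda$ be the $(\mathbb C[z],\mathbb D)$-bimodule $\mathbb D$ on which $z$ acts as $\lambda\varepsilon$. These bimodules are indecomposable and pairwise non-isomorphic. With $\nu=\lambda c'\varepsilon/c$,
$$X_cX_{c'}D_\lambda=\mathbb D[x,y]/(x^2-2cxy+y^2,\ y^2-2c\nu y).$$
This has $\mathbb D$-basis $1,x,y,xy$. Put $e=x-2cy+\nu$, and define a $\mathbb D$-linear form by
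$$\pi(1)=\pi(x)=0,\qquad\pi(y)=1,\qquad\pi(xy)=\nu.$$
The relations give $x^2=2cxy-2c\nu y$ and $x^2y=4c^2\nu xy$. Therefore
$$xe=\nu e,\qquad \pi(x\xi)=\nu\pi(\xi)\ \text{ for all }\xi,\qquad\pi(e)=-2c\ne0.$$
Thus $D_{\lambda c'/c}$ is a summand of $X_cX_{c'}D_\lambda$. It follows that $D_{(c'/c)^n}$ is a summand of $(X_cX_{c'})^nD_1$. Since $0<c'<c$, Lemma 2.1(2) excludes finite type. ∎

**Proposition 3.2.** *The set of all reflections of $B_2$ has finite type.*

*Proof.* The two conjugacy classes of reflections are the sign changes $\mathcal T_1=\{\epsilon_1,\epsilon_2\}$ and the set $\mathcal T_2=\{t,t'\}$, where $t,t'$ act by $x_1\leftrightarrow\pm x_2$. Put $Q_i=R^{\langle\mathcal T_i\rangle}$ and $Z=R^W$. Rotation by $\pi/4$ exchanges the classes. Call a word *alternating* if consecutive letters lie in different classes.

*Step 1: alternating words give finitely many indecomposables.* In such a word, $r_{i+1}$ is either $r_{i-1}$ or $r_ir_{i-1}r_i$. In the second case, insert $R_{r_i}$ after $B_{r_i}$ and move it to the right end using (2.1). Repeating this gives a Bott–Samelson bimodule for the simple system $\{r_1,r_2\}$, multiplied by some $R_w$. Soergel's theorem now applies.

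*Step 2: an alternating word, restricted to $(Q_i,Q_i)$, is a sum of shifts of $Q_i$, its nontrivial twist over $Z$, and $Q_i\otimes_ZQ_i$.* Take $i=1$ and first restrict only on the left. We claim that the summands, up to shift, lie in

- $\{R,\ R_t,\ Q_1\otimes_ZR\}$ if the word is empty or ends in $\mathcal T_1$;
- $\{B_r,\ Q_1\otimes_ZR\}$ if the word ends in $r\in\mathcal T_2$.

For $\epsilon\in\mathcal T_1$, the restriction of $B_\epsilon$ is a sum of two shifts of $R$. For $r\in\mathcal T_2$, the restrictions of $R_t$ and $R_r$ agree, so $R_tB_r$ restricts to $B_r$. Multiplying $Q_1\otimes_ZR$ by any generator gives two shifts of it.

It remains to treat $B_rB_\epsilon$. By symmetry take $r=t$ and $\epsilon=\epsilon_1$. Write $B_t=R[Y]/((Y-x_1)(Y-x_2))$, so that $Q_1$ acts through $Z[Y^2]$. A right $R^{\epsilon_1}$-basis is
$$1,\quad Y^2,\quad Y-x_1,\quad Y-x_2.$$
The first two elements span $Q_1\otimes_ZR^{\epsilon_1}$. On the last two, $Y^2$ acts as $x_2^2$ and $x_1^2$. Tensoring with $R$ over $R^{\epsilon_1}$ proves the claim. Restricting on the right to $Q_1\subset R^{\epsilon_1}$ completes Step 2.

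*Step 3: there are two indecomposable graded $(Q_1,Q_2)$-bimodules, up to shift, that are $Z$-central and finite free over $Z$.* Multiplication identifies $Q_1\otimes_ZQ_2$ with the ring $R^{\rm ev}$ of even polynomials. Indeed, it is surjective, and both rings are free of rank four over $Z$.

We use Herzog's argument [He]. Such a bimodule $M$ is a summand of $\operatorname{Hom}_{R^{\rm ev}}(R,M)$. The latter is a graded $R$-module of depth two, hence free. So $M$ is a sum of shifts of $R^{\rm ev}$ and $R^{\rm odd}$.

*Step 4.* The bimodule $B_rB_r$ is a sum of two shifts of $B_r$. For distinct $r,r'\in\mathcal T_i$, we have $B_rB_{r'}\cong R\otimes_{Q_i}R$. Hence every Bott–Samelson bimodule is a sum of shifts of bimodules
$$M_0\otimes_{Q_{i_1}}M_1\otimes_{Q_{i_2}}\cdots\otimes_{Q_{i_k}}M_k,$$
where each $M_j$ comes from an alternating word, possibly empty. By Step 1, the summands of $M_0$ and $M_k$ lie in a fixed finite list.

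Consider the middle $(Q_{i_1},Q_{i_k})$-bimodule. If all $i_j$ agree, it is a sum of shifts of the three objects of Step 2, since such sums are closed under tensor product. Otherwise it is one bimodule of the kind in Step 3, or a tensor product of two, allowing $Q_1$ and $Q_2$ to be interchanged. In every case its summands lie in a fixed finite list. ∎

## 4. Relative syzygies

In Sections 4 and 5, rings are connected graded finitely generated commutative $\mathbb C$-algebras. Bimodules are graded and finite free on the right, and "rank" means right rank. We write $+$ for direct sum, $=$ for isomorphism, and $1$ for a regular bimodule. The shift $v$ raises degrees by one. Put
$$[n]=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad\delta=[2].$$

Let $S=Z[x]\cong Z[X]/(f)$, where $x$ has degree 2 and $f$ is homogeneous and monic of degree $n\geq2$ in $X$. For a $Z$-algebra $S'$ and a monic homogeneous factor $f_1\in S'[X]$ of $f$, define the $(S,S')$-bimodule
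$$\langle f_1\rangle=v^{1-\deg f_1}S'[X]/(f_1),$$
with $x$ acting on the left as $X$. Taking $S'=S$, define the **syzygy bimodule** $T=\langle f/(X-x)\rangle$.

The next lemma is a form of the familiar rule that syzygy exchanges the two factors of a matrix factorization; compare [BR].

**Lemma 4.1.** *If $f=f_1f_2$ and $k=\deg f_1\ge1$, then*
$$T\langle f_1\rangle=\langle f_2\rangle+[k-1]\langle f\rangle.$$

*Proof.* Put $M=S'[X,Y]/(f_1(Y))$ and $\gamma=(f_1(X)-f_1(Y))/(X-Y)$. Then
$$T\langle f_1\rangle=v^{3-n-k}M/(f_2(X)\gamma).$$
An $S'[X]$-basis of $M$ is $1,Y,\dots,Y^{k-2},\gamma$. In $M$ we have $(X-Y)f_2(X)\gamma=f(X)$. So the ideal being divided out is $S'[X]f_2(X)\gamma+f(X)M$. The basis element $\gamma$ contributes $\langle f_2\rangle$, and the others contribute $[k-1]\langle f\rangle$. ∎

Call a bimodule **induced from $Z$** if it has the form $S\otimes_ZJ$. Lemma 4.1 gives
$$T^2=1+[n-2]\langle f\rangle,\qquad TN=[n-1]N\quad\text{for induced }N.\tag{4.1}$$
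The bimodule $\langle f\rangle N$ is always induced.

**Lemma 4.2.** *Summands of induced bimodules are induced. If $N$ is indecomposable, all but at most one of the terms in a decomposition of $TN$ into indecomposables are induced.*

*Proof.* Let $J$ be indecomposable. The ring
$$\operatorname{End}^\bullet(S\otimes_ZJ)=S\otimes_Z\operatorname{End}^\bullet(J)$$
is bounded below in degree. Thus the degree-zero part of the ideal generated by the central element $x$ is nilpotent. The quotient by that ideal is a quotient of $\operatorname{End}^\bullet(J)$. So the degree-zero endomorphism ring is local, and $S\otimes_ZJ$ is indecomposable. Krull–Schmidt gives the first assertion.

Write $TN=\sum N_i$. By (4.1), $\sum TN_i$ is $N$ plus an induced bimodule. Hence all but at most one of the $TN_i$ are induced. For each such $i$, the summand $N_i$ of $T^2N_i$ is induced. ∎

## 5. Infinite families in rank three

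In a reflection group of type $A_3$, identified with $S_4$, call any conjugate of $\{(12),(13),(14)\}$ a **star**. Call any conjugate of $\{(12),(23),(34),(41)\}$ a **square**.

**Proposition 5.1.** *Stars and squares have infinite type.*

**Proposition 5.2.** *The set $\Sigma_3^{BD}$ has infinite type.*

By Lemma 2.1(3), it suffices to work in dimension three.

### 5.1. Common setup

Let $R=\mathbb C[x_1,x_2,x_3]$, and let $\epsilon_i$ negate $x_i$. Let $t$ exchange $x_1,x_2$, let $u$ exchange $x_2,x_3$, and put $t'=\epsilon_1t\epsilon_1$. Thus $\Sigma^{BD}_3=\{\epsilon_1,t,t',u\}$.

Put $y_4=x_1+x_2+x_3$ and $y_i=2x_i-y_4$ for $i\le3$. The reflections $t,u,t'$ permute the $y_i$ as $(12),(23),(34)$. We have the tower
$$Z=R^{\langle t,u,t'\rangle}\ \subset\ C=R^{\langle t,u\rangle}=Z[y_4]\ \subset\ A=R^t=C[y_3]\ \subset\ R=A[y_2].$$
We use the following bimodules.

- $U$ and $I$ are $v^{-1}A$, viewed as a $(C,A)$-bimodule and an $(A,C)$-bimodule respectively.
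- $\tau$ and $\sigma$ are $A$ with left action twisted by $t'$ and $\epsilon_3$ respectively.
- $\iota$ is the twist by $-1\in GL(\mathfrak h)$, over any of these rings. It commutes with every graded bimodule, and $\sigma=\iota\tau$.
- $\{w\}$ is the $(A,A)$-bimodule $v^{-1}R$ with left action twisted by applying $w$. It depends only on $\langle t\rangle w\langle t\rangle$.

We have $\tau\{w\}=\{wt'\}$, $\sigma\{w\}=\{w\epsilon_3\}$ and $\{w\}\tau=\{t'w\}$.

The syzygy bimodule of $C\subset A$ is $H=\{u\}$. That of $Z\subset C$ is $\Omega=U\tau I$. By (4.1) and freeness of the tower,
$$H^2=1+IU,\qquad HI=\delta I,\qquad UH=\delta U,\qquad UI=[3].\tag{5.1}$$

For a $(C,A)$-bimodule $J$, let $\mu(J)\in\mathbb Z[v^{\pm1}]$ be the sum of the graded multiplicities of $U$ and $\iota U$ as summands. Define
$$\chi(J)=\mu(J)-\mu(\Omega J).$$
For any such functional $\lambda$ and bimodule $K$, write $\lambda K$ for the functional $N\mapsto\lambda(KN)$.

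Summands of bimodules induced from $Z$ have rank divisible by four. Hence $\mu$ and $\chi$ vanish on them. By (4.1),
$$\chi\Omega=-\chi,\qquad\chi\iota=\chi.\tag{5.2}$$

Define functionals on $(A,A)$-bimodules by
$$a=\chi U,\qquad b=a\tau=a\sigma,\qquad g=bH.$$
They satisfy
$$aH=\delta a,\qquad gH=b-a,\qquad b\tau=a,\qquad g\tau=g.\tag{5.3}$$
The second identity is $bH^2=b+\chi\Omega U$. The last holds because $t'ut'=ut'u$ agrees with $ut'$ on $C$.

For the extension $Z\subset C$, with $S'=A$, abbreviate $\langle\prod_{i\in K}(X-y_i)\rangle$ to $\langle K\rangle$. These bimodules are cyclic, and
$$U=v^{-1}\langle4\rangle,\qquad U\tau=v^{-1}\langle3\rangle,\qquad U\tau H=v^{-1}\langle12\rangle.\tag{5.4}$$
Lemma 4.1 computes their products with $\Omega$ and gives
$$a(1)=1,\qquad b(1)=g(1)=0.\tag{5.5}$$

### 5.2. Proof of Proposition 5.1

Work in $\Lambda=\mathbb Z[v^{\pm1}]/(\delta^2)$, and put
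$$\Phi=\begin{pmatrix}a-b\\ g-\delta a\end{pmatrix}.$$
By (5.3),
$$\Phi(HN)=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\Phi(N),\qquad
\Phi(\tau N)=\begin{pmatrix}-1&0\\ \delta&1\end{pmatrix}\Phi(N).$$
If $N$ is induced from $C$, then $\Phi(N)=\Phi(H^2N)=\delta^2\Phi(N)=0$.

Let $N$ be indecomposable with $\Phi(N)\ne0$. By Lemma 4.2, $\tau HN$ has an indecomposable summand $N'$ with
$$\Phi(N')=\mathsf M\Phi(N),\qquad
\mathsf M=\begin{pmatrix}0&1\\-1&-\delta\end{pmatrix},\qquad
\mathsf M^2=-\begin{pmatrix}1&\delta\\-\delta&1\end{pmatrix}.$$
Starting with $N=1$ and using (5.5), we obtain indecomposable summands $N_n$ of $(\tau H)^{2n}$ with
$$\Phi(N_n)=(-1)^n\begin{pmatrix}1\\-(n+1)\delta\end{pmatrix}.$$
Shifts do not change the ratio of the coordinates, and the multiples of $\delta$ are distinct in $\Lambda$. So the $N_n$ are pairwise non-isomorphic up to shift.

Finally, $\tau H=\{\gamma\}$ for both $\gamma=ut'$ and $\gamma=ut't$. Up to shift, $(\tau H)^k$ is therefore the restriction to $(A,A)$ of
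$$R_{\gamma^{-1}}B_tR_{\gamma^{-1}}\cdots B_tR_{\gamma^{-1}}
=B_{t_1}\cdots B_{t_{k-1}}R_{\gamma^{-k}},\qquad t_j=\gamma^{-j}t\gamma^j.$$
For $\gamma=(23)(34)$ the $t_j$ form a star. For $\gamma=(23)(34)(12)$ they form a square. Lemma 2.1(2) finishes the proof. ∎

### 5.3. Proof of Proposition 5.2

Put $E=v^{-1}A\otimes_{A^{\epsilon_3}}A$, and define $c=aE$ and $l=cH$. Since $E\sigma=E$, we have $c\sigma=c$.

The bimodule $UE$ is cyclic of rank two, so $\mu(UE)=0$. Also $\Omega^2UE$ is $UE$ plus an induced bimodule, and so has no indecomposable summand of rank three. Since $\Omega U$ is indecomposable of rank three, $\mu(\Omega UE)=0$. Thus $c(1)=0$.

**Lemma 5.3.** *We have $cI=\delta\chi$.*

*Proof.* Write $UEI=v^{-3}A[x']/(x'^2-x_3^2)$, where $x'$ is the left copy of $x_3$. Let $e_i$ and $e_i'$ be the right and left actions of the elementary symmetric functions in the $x_i$. Put
$$h=x'-x_3,\qquad\xi=x_3+h/2,\qquad F(X)=X^3-e_1X^2+e_2X-e_3.$$
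The underlying ring is $C[h,x_3]/(F(x_3),h\xi)$. Using $hx_3=-h^2/2$, we find
$$e_1'=e_1+h,\qquad e_2'=e_2+e_1h+\tfrac12h^2,\qquad e_3'=e_3+e_2h+\tfrac12e_1h^2+\tfrac14h^3.$$
So any decomposition over $C[h]$ is a bimodule decomposition.

The ring $C[h,x_3]/(F(x_3))$ has $C[h]$-basis $1,\xi,\xi^2$. Its ideal $(h\xi)$ is spanned over $C[h]$ by $h\xi$, $h\xi^2$ and $\varphi(h)=hF(-h/2)$. Therefore
$$UEI=\delta\cdot1+Y,\qquad Y=v^{-3}C[h]/(\varphi).$$
It remains to prove $\chi Y=0$. Direct differentiation gives
$$-\frac{d\varphi}{dh}=e_3'+\tfrac14e_1'h^2.\tag{5.6}$$

We claim that no shift of $1$ is a summand of $YM$, for any $(C,C)$-bimodule $M$. Ignore gradings, so that $YM=M[h]/\varphi M[h]$. Let $\beta$ be the right action of $e_1$ on $M$ minus its left action. On $YM$, the left action of $e_1$ minus its right action is then $h-\beta$.

A summand $1$ would give an element $\eta\in YM$ killed by $h-\beta$, and a bimodule map $\pi:YM\to C$ with $\pi(\eta)=1$. Represent $\eta$ by a polynomial of degree less than four in $h$. Then $(h-\beta)\eta=\varphi\eta_0$ in $M[h]$ for some $\eta_0\in M$. Differentiate in $h$ and apply $\pi$, which kills the image of $h-\beta$. We get
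$$1=\pi\Big(\frac{d\varphi}{dh}\eta_0\Big).$$
By (5.6), the right side lies in the ideal $(e_1,e_3)$. This contradiction proves the claim.

No shift of $1$ is a summand of $\Omega YM$ either. Otherwise a shift of $\Omega$ would be a summand of $\Omega^2YM$. Being indecomposable of rank three, it would be a summand of $YM$. Then a shift of $1$ would be a summand of $YM\Omega$.

Apply both statements to $M=JI$ and $M=JI\iota$. Since $UI=[3]$, they give $\mu(YJ)=\mu(\Omega YJ)=0$. ∎

We need one more syzygy bimodule. Put $Z'=R^{\langle t,\epsilon_1\rangle}$, $s=x_1+x_2$ and $d=x_1-x_2$. Then $A=Z'[s]$, with defining polynomial $f=(X^2-s^2)(X^2-d^2)$. Let $T$ be its syzygy bimodule. For this extension, define
$$\psi=\tau T=\langle(X-s)(X^2-d^2)\rangle,\qquad P=\langle f\rangle,$$
$$G=\langle X^2-d^2\rangle=\{\epsilon_2\},\qquad G'=\langle X^2-s^2\rangle=v^{-1}A\otimes_{A^{t'}}A.$$
The twist $\tau$ commutes with $T$ and preserves bimodules induced from $Z'$. So Lemma 4.2 applies to $\psi$ as well.

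Lemma 4.1 gives $\psi^2=1+\delta P$ and $\psi G=G'+P$. Each of $\psi,P,G,G'$ is isomorphic to its opposite bimodule. Hence also $G\psi=G'+P$.

Let $L$ be the restriction of $v^{-2}B_{\epsilon_2}$ to $(A,A)$. Then
$$L=1+\psi.\tag{5.7}$$
Indeed, write $B_{\epsilon_2}=R[x_2']/(x_2'^2-x_2^2)$, so that $s$ acts on the left as $X=x_1+x_2'$. A right $A$-basis is $1,X,X^2,x_2+x_2'$. The decomposition follows from
$$(X-s)(X^2-d^2)=0,\qquad (X-s)(x_2+x_2')=0.$$

**Lemma 5.4.** *The functionals $a,g,l$ vanish on bimodules induced from $Z'$, and*
$$a\psi=l-a,\qquad g\psi=-g,\qquad l\psi=l.$$

*Proof.* Since $u\epsilon_3=\epsilon_2u$ and $u$ fixes $C$, we have $U\sigma H=UG$. Also $UEH=UL$: both are $v^{-3}R[x_2']/(x_2'^2-x_2^2)$, with $C$ acting through symmetric functions of $x_1,x_2',x_3$. Thus $g=aG$ and $l=a+a\psi$.

In the notation of (5.4), $UG'=v^{-1}\langle34\rangle$. By Lemma 4.1, $\Omega\langle12\rangle=\langle34\rangle+\langle1234\rangle$. Hence (5.2) gives $aG'=-g$.

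If $N$ is induced from $Z'$, then $GN=G'N=\delta N$. So $\delta a(N)=g(N)=-\delta a(N)$ in $\mathbb Z[v^{\pm1}]$, which forces $a(N)=g(N)=0$. Since $\psi N$ is induced, $l(N)=0$ too.

In particular $aP=0$. The remaining identities follow from $G\psi=G'+P$ and $\psi^2=1+\delta P$. ∎

Now work in $\Lambda$ and put
$$\Psi=\begin{pmatrix}a-b\\c+\delta a\end{pmatrix},\qquad
\Psi'=\Psi H=\begin{pmatrix}\delta a-g\\ l\end{pmatrix}.$$
We have $aI=(\delta^2-1)\chi$, $bI=-\chi$ and $cI=\delta\chi$. Thus $\Psi I=0$. By (5.1), it follows that $\Psi'I=0$ and $\Psi'H=\Psi$.

By Lemma 5.4, $\Psi'$ also vanishes on bimodules induced from $Z'$. Furthermore,
$$\Psi'(\psi N)=\begin{pmatrix}-1&\delta\\0&1\end{pmatrix}\Psi'(N),\qquad
\Psi(\sigma N)=\begin{pmatrix}-1&0\\-\delta&1\end{pmatrix}\Psi(N).$$

Let $N$ be indecomposable with $\Psi(N)\ne0$. Apply Lemma 4.2 successively to $H$, $\psi$ and $H$. We obtain an indecomposable summand $N'$ of $\sigma H\psi HN$ with
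$$\Psi(N')=\begin{pmatrix}1&-\delta\\ \delta&1\end{pmatrix}\Psi(N).$$
Starting with $N=1$, we find an indecomposable summand of $(\sigma H\psi H)^n$ on which $\Psi$ has coordinates $1$ and $(n+1)\delta$. These summands are pairwise non-isomorphic up to shift.

It remains to realize them using $\Sigma^{BD}_3$. Identify $R^u$ with $A$ by exchanging $x_1$ and $x_3$. Under this identification, $R$ becomes $vH$, both as an $(R^u,R^t)$-bimodule and as an $(R^t,R^u)$-bimodule. The restrictions of $B_{\epsilon_1}$ and $B_{\epsilon_2}$ to $(A,A)$ are isomorphic.

Therefore $K=R_{\epsilon_1}B_tB_{\epsilon_1}B_t$, restricted to $(R^u,R^u)$, is a shift of $\sigma HLH$. By (5.7), the restriction of $(KB_u)^{n-1}K$ has a shift of $(\sigma H\psi H)^n$ as a summand. Since $\epsilon_1$ normalizes $\Sigma_3^{BD}$, all the twists can be moved to the right end. Lemma 2.1(2) proves Proposition 5.2. ∎

### 5.4. Proof of Theorem B

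Every finite irreducible Coxeter group other than $A_1,A_2,B_2$ has a reflection subgroup of type $A_3$, or of type $I_2(m)$ with $m\ge5$. For $B_3$ use $D_3=A_3$, and for $H_3$ use $I_2(5)$. Propositions 3.1 and 5.1, with Lemma 2.1(3), give infinite type whenever such a component occurs.

Types $A_1$, $A_2$ and $B_2$ have finite type by [So], [GT1] and Proposition 3.2. For a product of these groups, Bott–Samelson bimodules are external tensor products of those for the factors. So the product has finite type. ∎

## 6. Recognizing Coxeter systems

Let $W=\langle\Sigma\rangle$ be finite. Consider the condition
$$\text{no }\Sigma_p\text{ contains a star or a square.}\tag{$*$}$$
It passes to subsets of $\Sigma$. By Lemma 2.2 and Proposition 5.1, finite type implies $(*)$. We now classify the sets satisfying $(*)$.

Call $p$ an **$A_3$-point** if $W_p$ is a reflection group of type $A_3$. Such stabilizers are the parabolic subgroups of type $A_3$.

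Fix $p$ and a word $t_1,\dots,t_k$ in $\Sigma$. Put $w_i=t_i\cdots t_1$ and $r_i=w_{i-1}^{-1}t_iw_{i-1}$. We can factor
$$w_i=\alpha_i\beta_i,\qquad \alpha_i\text{ admissible at }p,\quad\beta_i\in\langle\Sigma_p\rangle,\tag{6.1}$$
whenever $p$ is an $A_3$-point. Start with $\alpha_0=\beta_0=1$ and proceed as follows.

- If $r_i\notin W_p$, put $\alpha_i=t_i\alpha_{i-1}$ and $\beta_i=\beta_{i-1}$.
- If $r_i\in W_p$, put $\alpha_i=\alpha_{i-1}$ and $\beta_i=s\beta_{i-1}$, where $s=\alpha_{i-1}^{-1}t_i\alpha_{i-1}\in\Sigma_p$. In this case $r_i=\beta_{i-1}^{-1}s\beta_{i-1}$.

**Lemma 6.1.** *If $(*)$ holds and $p$ is an $A_3$-point, then $\Sigma_p$ is a set of simple reflections of $W_p$.*

*Proof.* By (2.3), admissible elements fixing $p$ normalize $\Sigma_p$. Then (6.1) shows that $\langle\Sigma_p\rangle$ is normal in $W_p\cong S_4$. By (2.2), some element of $\Sigma$ fixes a point of $Wp$. So (6.1) also shows that $\Sigma_p$ is nonempty.

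A normal subgroup containing a transposition is all of $S_4$. Thus $\Sigma_p$ is the edge set of a connected graph on four vertices. Having no star or square, this graph is a path. ∎

Call $W$ **linked** if all its reflections have order two, it has a parabolic subgroup of type $A_3$, and the following graph is connected. Its vertices are the reflections, and two are joined when they lie in a common parabolic subgroup of type $A_3$.

**Proposition 6.2.** *If $W$ is linked and $(*)$ holds, then $(W,\Sigma)$ is a Coxeter system.*

*Proof.* Let $\mathcal T$ be the set of reflections. For $t\in\Sigma$, define a permutation of $\mathcal T\times\{\pm1\}$ by
$$\rho_t(r,\eta)=\begin{cases}(r,-\eta),&r=t,\\(trt,\eta),&r\ne t.\end{cases}$$
We use the standard criterion [AB, Theorem 2.49]: a group generated by involutions is a Coxeter group on those generators if these formulas, on the conjugates of the generators, define an action of the group.

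Let $\hat W$ be the finite group generated by the pairs $\hat t=(t,\rho_t)$. It maps onto $W$. The element $\hat w=\hat t_k\cdots\hat t_1$ changes the sign of $(r,\eta)$ exactly when $r$ occurs an odd number of times among the $r_i$. Denote the set of these $r$ by $\mathcal N(\hat w)$.

Let $z$ lie in the kernel of $\hat W\to W$, and let $p$ be an $A_3$-point. Apply (6.1) to a word for $z$. By Lemma 6.1, $\mathcal N(z)\cap W_p$ is the inversion set of $\beta_k$ in the Coxeter system $(W_p,\Sigma_p)$.

Since $\beta_k=\alpha_k^{-1}$, it normalizes the path $\Sigma_p$. So it is the identity or the longest element of $S_4$. Thus $\mathcal N(z)$ contains either none or all of the reflections of $W_p$. Because $W$ is linked,
$$\mathcal N(z)=\varnothing\quad\text{or}\quad\mathcal N(z)=\mathcal T.\tag{6.2}$$

A conjugate of a generator $\hat t$ that lies over $r\in\mathcal T$ sends $(r,\eta)$ to $(r,-\eta)$. Two such conjugates over the same $r$ therefore differ by a kernel element $z$ with $r\notin\mathcal N(z)$. By (6.2), $z=1$. Hence the conjugates of the generators of $\hat W$ inject into $\mathcal T$. The criterion now shows that $(\hat W,\{\hat t\})$ is a Coxeter system.

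A nontrivial kernel element would be an involution. It would thus be a product of distinct commuting reflections of the finite Coxeter group $\hat W$ [Ri]. Their images are distinct commuting reflections of order two in $GL(\mathfrak h)$. Simultaneous diagonalization shows that the product of these images is not the identity. So the kernel is trivial. ∎

**Lemma 6.3.** *The groups $G(m,m,n)$ for $m\ge1$ and $n\ge4$ are linked. So are $H_4,E_6,E_7,E_8,G_{29},G_{31},G_{33}$ and $G_{34}$.*

*Proof.* In $G(m,m,n)$, two reflections with different underlying transpositions become ordinary transpositions after conjugation by a diagonal matrix of $m$-th roots of unity. They then lie in the symmetric group on some four coordinates, which is parabolic. This proves connectedness.

Each listed exceptional group has a single class of reflections, of order two, and a parabolic subgroup $W'$ of type $A_3$. Except in $H_4$, a product of two reflections has order at most four. These facts are in the tables of [Ta].

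A reflection that lies in $W'$, or commutes with a reflection of $W'$, preserves the component of the graph containing the reflections of $W'$. It suffices to show that such reflections generate $W$. For $H_4$ this is clear from the Coxeter diagram.

In the other cases, choose an invariant Hermitian form and normalize roots to have squared length 2. Identify the span of the roots of $W'$ with the sum-zero subspace of $\mathbb C^4$. Suppose a reflection $r$ commutes with no reflection of $W'$. Let $(z_1,\dots,z_4)$ be the projection of its root to this subspace. Then $|z_i-z_j|^2\in\{1,2\}$ for $i\ne j$.

If five distances between four points in the plane equal 1, the sixth is $0$ or $\sqrt3$. So at least two of our squared distances equal 2, and
$$\sum_i|z_i|^2=\tfrac14\sum_{i<j}|z_i-z_j|^2\ge2.$$
The root of $r$ therefore lies in the span of the roots of $W'$. As $W'$ is parabolic, $r\in W'$. ∎

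**Proposition 6.4.** *Let $W=G(m,e,n)$ with $n\ge4$. If $(*)$ holds, then either $(W,\Sigma)$ is a Coxeter system or $\Sigma$ is conjugate to $\Sigma^{BD}_n$.*

*Proof.* Let $\Sigma'$ be the set of non-diagonal reflections in $\Sigma$. Their underlying transpositions generate $S_n$. After rescaling coordinates, $\Sigma'$ contains a spanning tree of ordinary transpositions. By $(*)$ at $p=0$, this tree is a path. We may take it to be $s_i=(i,i+1)$ for $1\le i<n$.

Thus $\Sigma'$ generates some $G(m',m',n)$. By Proposition 6.2 and Lemma 6.3, it is a Coxeter generating set of that finite group. In particular, its Coxeter graph has no cycle. If $\Sigma=\Sigma'$, we are done, so assume that $\Sigma$ contains a diagonal reflection.

Take $p=(1,1,1,1,2,3,\dots,n-3)$, with only the first four entries when $n=4$. Its stabilizer is $S_4$. By Lemma 6.1, $\Sigma_p=\{s_1,s_2,s_3\}$.

Label the first four entries $\mathsf a,\mathsf b,\mathsf c,\mathsf d$, and follow the labels under admissible moves. We may always apply a diagonal reflection in $\Sigma$, and we may swap adjacent unequal entries. In particular, unlabelled entries can be moved freely.

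If we reach a point fixed by a non-diagonal element of $\Sigma$, then the transposition of the two labels involved belongs to $\Sigma_p$. So those labels must be consecutive in the original order. This rules out three situations.

1. *A diagonal reflection at a position $1<i<n$.* Put three consecutive labels at positions $i-1,i,i+1$. Rescale the middle entry and swap it with its right neighbour. The two outer labels are now adjacent and have equal entries.

2. *A diagonal reflection of order at least three at an end,* say position 1, with eigenvalue $\zeta$. The moves
$$(\mathsf a,\mathsf b)\to(\zeta\mathsf a,\mathsf b)\to(\mathsf b,\zeta\mathsf a)\to(\zeta^2\mathsf b,\zeta\mathsf a)\to(\zeta\mathsf a,\zeta^2\mathsf b)\to(\mathsf a,\zeta^2\mathsf b)\to(\zeta^2\mathsf b,\mathsf a)\to(\mathsf b,\mathsf a)$$
are admissible. They bring $\mathsf a$ next to $\mathsf c$.

3. *Sign changes at both ends.* Negate $\mathsf a$, move it to position $n$, and negate it again. Then bring $\mathsf d$ next to it.

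After reversing the coordinates if necessary, the only diagonal element of $\Sigma$ is therefore $\epsilon_1$.

Let $r\in\Sigma'$ be different from all the $s_i$, with hyperplane $x_i=\zeta x_j$ and $i<j$. If $j>i+1$, then $r,s_i,\dots,s_{j-1}$ form a cycle in the Coxeter graph. If $j=i+1$ and $1<i<n-1$, then $r,s_{i-1},s_i,s_{i+1}$ form a cycle. So $(i,j)$ is $(1,2)$ or $(n-1,n)$. Moreover $\zeta=-1$, since otherwise there is a triangle.

The case $(n-1,n)$ is impossible. Indeed, negate $\mathsf a$, move it to position $n$, and move $\mathsf d$ to position $n-1$. The resulting point is fixed by $r$.

Hence $\Sigma$ is either the simple system $\{\epsilon_1,s_1,\dots,s_{n-1}\}$ or $\Sigma_n^{BD}$. ∎

### Proof of Theorem A

Suppose that $(W,\Sigma)$ is a finite Coxeter system. All determinants in $W$ are $\pm1$. By (2.2), the elements fixing exactly a hyperplane are therefore the conjugates of elements of $\Sigma$. Thus $\mathfrak h$ is reflection faithful. By Soergel's theorem [So], the indecomposables up to shift are indexed by $W$.

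Conversely, suppose that $\Sigma$ has finite type. Then $W$ is finite and $(*)$ holds. By the Shephard–Todd classification [ST], $W$ is a symmetric group, a group $G(m,e,n)$, or one of the exceptional groups in Lemma 6.3.

Propositions 6.2 and 6.4 show that $\Sigma$ is a Coxeter generating set or is conjugate to $\Sigma^{BD}_n$. The latter contains $\Sigma^{BD}_3$. It has infinite type by Proposition 5.2 and Lemma 2.1(3). ∎

### Proof of Theorem C

For a Coxeter system, freeness is [So, Theorem 5.15]. Otherwise, the classification just used shows that some $\Sigma_p$ contains a star or a square.

Call a word in the transpositions of $S_4$ *winding* if consecutive letters do not commute and any three consecutive letters generate $S_4$. Stars and squares both support winding words of every length.

All ordered non-commuting pairs of transpositions are conjugate. Given $r_{i-1}$ and $r_i$, the two possible next letters of a winding word are conjugate by $r_i$. By (2.1), the Bott–Samelson bimodules of two winding words of equal length therefore differ only by left and right twists.

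Shchigolev [Sh, §6.6] proves that $\operatorname{Hom}^\bullet(R,B_{\underline d})$ is not free for the winding word
$$\underline d=((12),(13),(14),(12),(23),(34),(41)).$$
This remains true after extending scalars and adjoining invariant variables. Hence $\operatorname{Hom}^\bullet(R_w,B_{\underline r})$ is not free for some $w\in W_p$ and some word $\underline r$ in $\Sigma_p$.

This module is graded, so it is not free locally at the origin. Translation by $p$ shows that it is not free locally at $p$. Apply Lemma 2.2(1) to $M=R_{\mathfrak m_p}$. It shows that this localization is a summand of the localization of $\operatorname{Hom}^\bullet(R_w,B_{\underline t})$, for some word $\underline t$ in $\Sigma$. The latter module is therefore not free. ∎
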